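# The Price of Synchrony at Large Angles: Sharp Bounds on Resistive Losses in Nonlinear Power Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resistive losses that a power network incurs in maintaining synchrony under random disturbances have been evaluated as an $H^2$ norm of the linearized swing equations. We bound these losses for the swing equations with sinusoidal power flows and the exact loss function, with no restriction on the angles. Generators may be heterogeneous, provided that disturbance variance is proportional to damping. For lines with a common resistance-to-reactance ratio, we prove that the losses are less than twice the $H^2$ value for every topology, network size and noise level. The factor two is the best possible. We also prove that the relative error of the $H^2$ value lies between $-\frac34\varepsilon$ and $6\varepsilon$, where $\varepsilon$ is the noise level times an average effective reactance. This order is optimal. Both results have counterparts for unequal line ratios.

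## I. Introduction

Distributed generation increases both the number of machines in a grid and the number of points at which disturbances enter it. The machines stay in step by exchanging power, and part of that power is dissipated in the lines. Bamieh and Gayme [1] named this loss the *price of synchrony*. For $N$ identical generators and lines with a common resistance-to-reactance ratio, they showed that it is proportional to $N-1$ and independent of the topology.

This calculation has been extended in many directions. Tegling, Bamieh and Gayme [2] and Siami and Motee [3] allow unequal lines. Poolla, Bolognani and Dörfler [4] allow heterogeneous generators, with an exact formula when the disturbance-to-damping ratio is uniform and bounds otherwise. Voltage dynamics are treated in [5], and related costs and variances in [6]–[8].

All of these results rest on a linearization. The most striking conclusion of [1], however, concerns large $N$, where the small-angle hypothesis is hardest to defend. In a long chain with a fixed noise level, the probability that some line angle exceeds $\pi/2$ tends to one. A meshed network can also occupy states with circulating flows that have no linear counterpart. To our knowledge, the effect of these phenomena on the losses has not been bounded for general networks.

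In this paper we remove the small-angle hypothesis from both the dynamics and the loss function. Our first main result, equation (12), says that the nonlinear losses are always less than twice the linear prediction. No smaller factor works for all networks. Our second, equation (16), bounds the error of the linear prediction with constants that depend on neither size nor topology. At small noise, topological invariance therefore survives uniformly in $N$. At large noise it fails, and a complete graph can dissipate more than every tree of the same size.

The stationary angle distribution is that of the XY, or plane rotator, model of statistical mechanics, and the closest mathematical results come from that field. On periodic cubic lattices, the inequality behind (12) follows from the infrared bound of Fröhlich, Simon and Spencer [9]. That argument needs reflection symmetry, which a grid lacks. Low-temperature expansions on lattices are justified in [10]. Disertori and Mihailescu [11] bound correlations on general finite graphs by effective resistances. Their constants depend on the cycle structure, and their remainder is proportional to the number of edges. Our estimates concern sums over lines and have neither dependence.

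The proofs use integration by parts in the manner of Mermin [12] and Aizenman and Simon [13], together with stable polynomials [14]. Deriving rotator correlation inequalities from the location of zeros goes back to Dunlop [15]. The four-point inequality (21) below is of that kind and is an instance of the Rayleigh property of stable polynomials [16], so we claim no novelty for it alone. The new step is to assign each line a share of an exact total $N-1$, and to show by interlacing that this share controls the line's loss.

Section II describes the model. Section III derives and interprets the bounds, and Section IV shows by exact examples that they are sharp in the senses stated above. Section V concludes. The Appendix proves the estimates for a single line.

## II. Problem Formulation

Consider a connected network of $N\ge2$ generators with voltages $V_i=e^{\mathbf j\theta_i}$. The line $i\sim k$ has susceptance $b_{ik}>0$, conductance $g_{ik}\ge0$ and resistance-to-reactance ratio $\alpha_{ik}=g_{ik}/b_{ik}$. Let $\bar\alpha=\max\alpha_{ik}>0$. Sums over $i\sim k$ count each line once. The dynamics are

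$$
M_i\ddot\theta_i+\beta_i\dot\theta_i=-\sum_{k:\,k\sim i}b_{ik}\sin(\theta_i-\theta_k)+\sigma_i\xi_i, \tag{1}
$$

where $M_i,\beta_i>0$ and the $\xi_i$ are independent unit white noises. As in [4, Assumption 1], the disturbance-to-damping ratio is uniform:

$$
\sigma_i^2=2T\beta_i\qquad\text{for all } i. \tag{2}
$$

We call $T>0$ the noise level. The setting of [1] is $M_i=\sigma_i=1$ and $\beta_i=\beta$, so that $T=1/(2\beta)$.

From every initial state, the distribution of the angles on the torus converges to the density

$$
Z^{-1}e^{-U(\theta)},\qquad U(\theta)=\sum_{i\sim k}J_{ik}\bigl(1-\cos(\theta_i-\theta_k)\bigr),\qquad J_{ik}=\frac{b_{ik}}{T}. \tag{3}
$$

This is standard, and the Appendix recalls the argument. We write $E$ for expectation under (3), and set

$$
C_{ik}=E\cos(\theta_i-\theta_k),\qquad D_{ik}=E|V_i-V_k|^2=2(1-C_{ik}).
$$

The price of synchrony is the steady-state expected loss

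$$
P=\sum_{i\sim k}g_{ik}D_{ik}. \tag{4}
$$

Let $L_B$ and $L_G$ be the Laplacians with weights $b_{ik}$ and $g_{ik}$. The effective reactance between nodes $i$ and $k$ is

$$
R_{ik}=(e_i-e_k)^{\top}L_B^{\dagger}(e_i-e_k).
$$

Linearizing (1) and replacing $|V_i-V_k|^2$ by $(\theta_i-\theta_k)^2$ gives the squared $H^2$ norm [2], [4]

$$
P_{\rm lin}=T\operatorname{tr}(L_B^\dagger L_G)=T\sum_{i\sim k}g_{ik}R_{ik}. \tag{5}
$$

Taking the trace of $L_B^\dagger L_B$ gives Foster's identity,

$$
\sum_{i\sim k}b_{ik}R_{ik}=N-1. \tag{6}
$$

Hence $P_{\rm lin}=\alpha T(N-1)$ when all $\alpha_{ik}$ equal $\alpha$.

The accuracy of (5) will be measured by

$$
\varepsilon=\frac{T}{N-1}\sum_{i\sim k}b_{ik}R_{ik}^2 . \tag{7}
$$

By (6), this is a weighted average of the numbers $TR_{ik}$ over the lines. Since $R_{ik}\le1/b_{ik}$, we have $\varepsilon\le T/\min b_{ik}$.

*Remark 1.* We retain three modeling choices of [1]: voltage magnitudes are fixed, there is no base load, and conductances enter the losses but not the dynamics. We consider persistent disturbances only.

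*Remark 2.* The derivation in [1] gives $\alpha(N-1)/(2\beta)$, in agreement with (5). The boxed summary in its arXiv version omits the factor $1/2$. All comparisons here are with the derived value.

## III. System Performance

The linear result follows from (6), which divides the total $N-1$ among the lines. We first find a nonlinear counterpart of this identity and then compare each line's share with its loss.

### A Sum Rule for the Lines

For every integer vector $\nu$ whose entries sum to zero,

$$
E\cos(\nu^\top\theta)>0 .
$$

To see this, expand each factor $e^{J_{ik}\cos(\theta_i-\theta_k)}$ in its Fourier series, whose coefficients are positive. The expectation becomes a sum of positive terms, one for each integer flow with divergence $\nu$. Such flows exist because the network is connected. In particular, all $C_{ik}$ are positive.

Fix a reference node $l$. For $i\ne l$, integration by parts in $\theta_i$ gives

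$$
C_{il}=\sum_{k:\,k\sim i}J_{ik}\,E\bigl[\sin(\theta_i-\theta_k)\sin(\theta_i-\theta_l)\bigr]. \tag{8}
$$

For $i=l$ the right side is zero. Define the *share* of the line $i\sim k$ by

$$
q_{ik}=E\left[\sin(\theta_i-\theta_k)\left(\frac{\sin(\theta_i-\theta_l)}{C_{il}}-\frac{\sin(\theta_k-\theta_l)}{C_{kl}}\right)\right]. \tag{9}
$$

Dividing (8) by $C_{il}$ and summing over $i$ yields

$$
\sum_{i\sim k}J_{ik}\,q_{ik}=N-1. \tag{10}
$$

Put $\rho_{ik}=TR_{ik}$. The Appendix proves that every line, in every network and at every noise level, satisfies

$$
q_{ik}\ \ge\ \frac{D_{ik}}2+\frac{(C_{il}-C_{kl})^2}{2C_{il}C_{kl}}, \tag{L1}
$$

$$
\frac1{q_{ik}}\ \le\ \frac1{D_{ik}}+\frac74, \tag{L2}
$$

$$
\frac1{D_{ik}}\ \le\ \frac1{\rho_{ik}}+\frac34. \tag{L3}
$$

The first inequality is the useful one for lines with large angle fluctuations. The second recovers the missing factor of two when the fluctuations are small.

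### Loss Calculation at Arbitrary Noise Levels

Substitute (L1) into (10). The last term of (L1) is positive for every line incident to $l$, because $C_{ll}=1>C_{kl}$. Therefore

$$
E\,U=\frac1{2T}\sum_{i\sim k}b_{ik}D_{ik}<N-1. \tag{11}
$$

This gives the first main result. For every connected network and every $T>0$,

$$
\boxed{\,P<2\,\bar\alpha\,T\,(N-1).\,} \tag{12}
$$

When all lines have the same ratio, (12) reads $P<2P_{\rm lin}$. For the identical generators of [1], it reads $P<\alpha(N-1)/\beta$. Section IV shows that the constant cannot be reduced.

### Accuracy of the $H^2$ Norm

Write $x_+=\max(x,0)$ and drop the line indices. We claim that each line satisfies

$$
\tfrac5{12}(D-\rho)_+\ \le\ q-\rho+\tfrac52\rho^2. \tag{13}
$$

By (L2) and (L3), $q\ge\rho/(1+\frac52\rho)\ge\rho-\frac52\rho^2$. This proves (13) when $D\le\rho$.

When $D>\rho$, we must show that

$$
q-\tfrac5{12}D\ \ge\ p:=\tfrac7{12}\rho-\tfrac52\rho^2 .
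$$

Maximizing over $\rho$ gives $p\le\frac{49}{1440}<\frac1{21}$. There are two cases.

- If $D\ge\frac47$, then (L1) gives $q-\frac5{12}D\ge\frac1{12}D\ge\frac1{21}>p$.
- If $\rho<D<\frac47$, then (L2) gives $q-\frac5{12}D\ge\psi(D)$, where $\psi(x)=x/(1+\frac74x)-\frac5{12}x$. This function is concave, and both $\psi(\rho)\ge\frac7{12}\rho-\frac74\rho^2\ge p$ and $\psi(\frac47)=\frac1{21}>p$. Hence $\psi(D)\ge p$.

This establishes (13). Now multiply (13) by $J_{ik}$ and sum over the lines. By (6) and (10), the terms $q$ and $\rho$ cancel exactly, which leaves

$$
\sum_{i\sim k}J_{ik}(D_{ik}-\rho_{ik})_+\ \le\ 6\sum_{i\sim k}J_{ik}\rho_{ik}^2=6(N-1)\varepsilon. \tag{14}
$$

In the other direction, (L3) gives $D\ge\rho-\frac34\rho^2$, so

$$
\sum_{i\sim k}J_{ik}(\rho_{ik}-D_{ik})_+\ \le\ \tfrac34(N-1)\varepsilon. \tag{15}
$$

Finally, $P-P_{\rm lin}=T\sum_{i\sim k}\alpha_{ik}J_{ik}(D_{ik}-\rho_{ik})$. This gives the second main result. For every connected network, every $T>0$ and arbitrary line ratios,

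$$
\boxed{\,-\frac34\,\varepsilon\ \le\ \frac{P-P_{\rm lin}}{\bar\alpha\,T(N-1)}\ \le\ 6\,\varepsilon.\,} \tag{16}
$$

For a common ratio, the middle expression is the relative error of the $H^2$ value. In that case we can also apply Jensen's inequality to $D\ge\rho/(1+\frac34\rho)$, with the weights $J_{ik}\rho_{ik}/(N-1)$. Together with (12) and (16), this gives

$$
\frac{1}{1+\frac34\varepsilon}\ \le\ \frac{P}{P_{\rm lin}}\ \le\ \min\{2,\ 1+6\varepsilon\}. \tag{17}
$$

### Interpretations for Swing Dynamics

**(a) Scaling with network size.** Suppose that the lines have a common ratio and that $b_{ik}\ge b_{\min}$. By (17), the losses lie between two constant multiples of $N-1$. Changing the topology affects them only by a relative amount $O(T/b_{\min})$, however large the network is. No coherence between distant generators is required.

**(b) Peak losses.** Let $Z(t)=\int e^{-tU}d\theta$. Applying (11) to the couplings $tJ_{ik}$ gives $-tZ'(t)/Z(t)<N-1$, so $t^{N-1}Z(t)$ is increasing. Consequently

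$$
Ee^{(1-t)U}=Z(t)/Z(1)\le t^{-(N-1)},\qquad 0<t\le1 .
$$

The instantaneous loss is at most $2\bar\alpha TU$. For $y\ge1$, Markov's inequality with $t=1/y$ gives

$$
\Pr\Bigl\{\sum_{i\sim k}g_{ik}|V_i-V_k|^2\ge 2y\,\bar\alpha T(N-1)\Bigr\}\le\bigl(ye^{1-y}\bigr)^{N-1}.
$$

Exceeding the bound (12) by a fixed percentage is thus exponentially unlikely in $N$.

**(c) Unequal lines.** A few highly resistive lines need not dominate the upper bound, because

$$
P\le2T\max_{\mathcal T}\sum_{\{i,k\}\in\mathcal T}\alpha_{ik}, \tag{18}
$$

where $\mathcal T$ ranges over spanning trees.

To prove this, let $F_a$ be the set of lines with $\alpha_{ik}>a$, and let $n(a)$ be the size of a spanning forest of $F_a$. Ginibre's inequality [17] implies that every $C_{ik}$ is nondecreasing in every coupling. Deleting the lines outside $F_a$ therefore cannot decrease any $D_{ik}$. Applying (11) to each remaining component gives $\sum_{F_a}b_{ik}D_{ik}\le2Tn(a)$. Integrating over $a\ge0$ gives $P\le2T\int_0^\infty n(a)\,da$. A tree built greedily in decreasing order of $\alpha_{ik}$ contains exactly $n(a)$ lines of $F_a$ for every $a$. Its weight equals this integral, which proves (18).

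## IV. Examples

All examples are analytic, and the first three have a common ratio $\alpha$. We use one consequence of (8). Expanding the product of sines and discarding the positive term $E\cos(2\theta_i-\theta_k-\theta_l)$ gives the inequality of [13],

$$
C_{il}\le\tfrac12\sum_{k:\,k\sim i}J_{ik}C_{kl},\qquad i\ne l. \tag{19}
$$

*Complete graphs: the factor two is optimal.* Let $\delta=N^{-1/2}$, and give every line the coupling $J=2(1-\delta)/N$. This is just below the synchronization threshold of the mean-field model. By symmetry, all correlations between distinct nodes equal one number $C$. By (19),

$$
C\le\tfrac J2\bigl(1+(N-2)C\bigr)\le(1-\delta)(N^{-1}+C),
$$

so $C\le\delta$. Hence

$$
P/P_{\rm lin}=NJ(1-C)\ge2\bigl(1-N^{-1/2}\bigr)^2 .
$$

The supremum of $P/P_{\rm lin}$ over all networks with a common ratio is therefore exactly $2$.

*Trees: topology matters at large noise.* On a tree, the line angles are independent with densities proportional to $e^{J_{ik}\cos\phi}$. Thus $C_{ik}=m(J_{ik})$, where $m=I_1/I_0$ is a ratio of modified Bessel functions. Inequality (24) of the Appendix gives

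$$
J(1-m)\le\tfrac12m(4-3m)\le\tfrac23 .
$$

It follows that $P\le\frac43P_{\rm lin}$ for every tree and all susceptances. For $N\ge30$, the complete graph above dissipates more than any tree with the same $N$, $T$ and $\alpha$.

*Weak noise: the order of (16) is optimal.* Fix any network and let $T\to0$. After setting $\theta_1=0$, the energy has a unique, nondegenerate minimum. Write its Taylor series as $U=U_2-U_4+\cdots$, with $U_4=\frac1{24}\sum J_{ik}(\theta_i-\theta_k)^4$. Let $E_0$ refer to the Gaussian density proportional to $e^{-U_2}$. Then

$$
E_0U_2=\tfrac{N-1}2,\qquad E_0U_4=\tfrac{(N-1)\varepsilon}{8},\qquad \operatorname{Cov}_0(U_2,U_4)=2E_0U_4,
$$

where the last identity follows from the homogeneity of $U_4$. Laplace's method gives

$$
EU=E_0U_2-E_0U_4+\operatorname{Cov}_0(U_2,U_4)+O(T^2).
$$

Hence $P/P_{\rm lin}=1+\frac14\varepsilon+O(T^2)$, with a remainder that depends on the network. The parameter $\varepsilon$ therefore gives the true leading error, up to a constant, for every topology.

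*One resistive line: $\bar\alpha$ cannot be dropped.* Join nodes 1 and 2 by a direct line and by $n$ paths of two lines each. Give all lines the coupling $J=n^{-2/3}$, and let only the direct line have resistance.

By (19), $C_{k2}\le J$ at each intermediate node $k$. A second application gives $C_{12}\le\frac12(J+nJ^2)\to0$, so $D_{12}\to2$. On the other hand, $\rho_{12}\le2/(nJ)\to0$. Thus $P/P_{\rm lin}\to\infty$. For arbitrary line ratios, no constant multiple of the $H^2$ value bounds the losses, whereas (12), (16) and (18) remain valid.

## V. Conclusions

We have bounded the price of synchrony for the nonlinear swing equations on arbitrary networks. With a common line ratio, large angles and circulating flows can at most double the linear prediction, and complete graphs approach this limit. When the noise is small relative to the line strengths, the linear prediction is accurate uniformly in size and topology.

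The analysis depends on the explicit stationary density (3). Base loading, nonuniform disturbance-to-damping ratios and conductances in the dynamics generally destroy this form. We make no claim about those cases, and finding their analogues of (10) is a natural next problem.

## Appendix

### Proof that the angle distribution converges to (3)

Let $\omega=\dot\theta$, and consider the density proportional to $\exp\bigl(-U-\sum_i M_i\omega_i^2/(2T)\bigr)$. The Hamiltonian part of (1) preserves it. By (2), so does the damping and noise at each node.

Without coupling, the state at any positive time is a nondegenerate Gaussian wrapped around the torus. The coupling is a bounded drift acting in the directions of the noise. By Girsanov's theorem, all transition probabilities of (1) are therefore equivalent to Lebesgue measure. Doob's theorem [18, Sec. 4.2] gives uniqueness of the invariant law and convergence to it from every initial state. The loss is bounded, so its expectation converges to (4). ∎

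### Proof of (L1) and (L2)

Fix a line $i\sim k$, and put

$$
\phi=\theta_i-\theta_k,\qquad v=1-\cos\phi,\qquad C=C_{ik},\qquad S=E\sin^2\phi,
$$

$$
a_n=E\cos(\theta_k-\theta_l+n\phi),\qquad n\in\mathbb Z .
$$

Then $a_0=C_{kl}$ and $a_1=C_{il}$, and (9) becomes

$$
q=\frac{a_0-a_2}{2a_1}+\frac{a_1-a_{-1}}{2a_0}. \tag{20}
$$

*Step 1: Polynomial approximation.* For a large integer $K$, let $\eta_{ab}=J_{ab}/(2K)<1$ and define

$$
W(z)=\prod_{a\sim b}\Bigl[\bigl(1+\eta_{ab}\,z_a/z_b\bigr)\bigl(1+\eta_{ab}\,z_b/z_a\bigr)\Bigr]^K .
$$

On the torus $z_a=e^{\mathbf j\theta_a}$, this function is positive and converges uniformly to a constant multiple of $e^{-U}$ as $K\to\infty$. Inequalities (L1) and (L2) involve finitely many moments, and their denominators have positive limits. It suffices to prove them for the density proportional to $W$, with $q$ defined by (20). For the rest of this proof, $E$ refers to that density.

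The Laurent coefficients of $W$ satisfy $W_\nu=W_{-\nu}\ge0$, and they vanish unless the entries of $\nu$ sum to zero. Moreover, $Ez^\nu=W_\nu/W_0$. Connectivity gives $a_0,a_1,C>0$.

Call a Laurent polynomial *stable* if it does not vanish when all variables lie in the open upper half-plane $\mathbb C_+$. The function $W$ is stable, because $z_b+\eta z_a\in\mathbb C_+$ whenever $z_a,z_b\in\mathbb C_+$.

We use two standard facts [14, Lemma 2.4]. Differentiating a stable polynomial, or setting one variable to a real value, gives a stable polynomial or zero. Extracting the coefficient of a power of one variable from a stable Laurent polynomial therefore also gives a stable one or zero. Indeed, this amounts to multiplying by a monomial, differentiating, and setting the variable to zero.

*Step 2: Interlacing.* Define

$$
F(x)=\sum_n(E\cos n\phi)\,x^n,\qquad A(x)=\sum_na_nx^n .
$$

The function $F$ arises from $W/W_0$ by taking the constant coefficient in every variable other than $z_i$ and $z_k$, and then setting $(z_i,z_k)=(x,1)$. It is therefore stable. Its coefficients are nonnegative, so its zeros in $\mathbb C\setminus\{0\}$ are negative real numbers.

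Also, $F(x)=F(1/x)$, and $f(\phi)=F(e^{\mathbf j\phi})>0$ is the density of $\phi$ with respect to $d\phi/2\pi$. The zeros thus occur in pairs $-t,-1/t$ with $0<t<1$, and

$$
f(\phi)=\text{const}\cdot\prod_t\bigl((1+t)^2-2tv\bigr).
$$

We claim that $A$ is a finite sum

$$
A=\sum_s\lambda_sA_s,\qquad A_s(x)=\frac{x\,F(x)}{s+(1-s)x},\qquad\lambda_s>0,
$$

where each $s$ is $0$, is $1$, or lies in $(0,1)$ with $F\bigl(-s/(1-s)\bigr)=0$.

If $l=k$, then $A=F=A_0$. If $l=i$, then $A=xF=A_1$. Otherwise, take the constant coefficient of $W/W_0$ in every variable other than $z_i,z_k,z_l$, and set $(z_i,z_k,z_l)=(x,1,y)$. The result $\Gamma(x,y)$ is stable. Its coefficients of $y^{-1}$ and $y^0$ are $A(x)$ and $F(x)$, so $A$ is stable as well. For a sufficiently large integer $d$,

$$
\partial_y^d\bigl(y^{d+1}\Gamma\bigr)=d!\,A(x)+(d+1)!\,F(x)\,y+\cdots
$$

is a polynomial in $y$ and is stable. For fixed $x\in\mathbb C_+$, its zeros $y_r$ are nonzero and satisfy $\operatorname{Im}y_r\le0$. Since $(d+1)F/A=-\sum_r1/y_r$, the rational function $h=A/F$ satisfies $\operatorname{Im}h\ge0$ on $\mathbb C_+$.

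A real rational function with this property has the form

$$
h(x)=c+c'x-\sum_t\frac{\gamma_t}{x+t},\qquad c'\ge0,\quad\gamma_t>0,
$$

with $c$ and all $t$ real. Here $h$ is finite and positive on $(0,\infty)$. This forces every $t$ to be positive and gives $h(0)\ge0$. Therefore

$$
h(x)=h(0)+c'x+\sum_t\frac{\gamma_t}{t}\,\frac{x}{x+t}.
$$

Each $-t$ is a zero of $F$, and the substitution $s=t/(1+t)$ proves the claim.

*Step 3: Proof of (L1).* Each $A_s$ is a positive multiple of a monomial times a product of factors $x+t$ with $t>0$. By Newton's inequalities, its coefficients $a_n^s$ are nonnegative and log-concave. The definition of $A_s$ gives

$$
s\,a^s_{n+1}+(1-s)\,a^s_n=E\cos n\phi .
$$

Using this for $n=0,\pm1$, together with log-concavity, we obtain

$$
a_2^s=a_2^s\bigl(sa_1^s+(1-s)a_0^s\bigr)\le a_1^s\bigl(sa_2^s+(1-s)a_1^s\bigr)=Ca_1^s,
$$

$$
a_{-1}^s=a_{-1}^s\bigl(sa_1^s+(1-s)a_0^s\bigr)\le a_0^s\bigl(sa_0^s+(1-s)a_{-1}^s\bigr)=Ca_0^s .
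$$

Summing with the weights $\lambda_s$ yields

$$
a_2\le Ca_1,\qquad a_{-1}\le Ca_0. \tag{21}
$$

By (20), $q\ge\frac12(a_0/a_1+a_1/a_0)-C$, which is (L1).

*Step 4: Comparison of $q$ with $S$.* Let

$$
\Delta_s=|se^{\mathbf j\phi}+1-s|^2=1-2s(1-s)v .
$$

This is either the constant $1$ or a multiple of one of the factors of $f$. Hence $0<\Delta_s\le1$, and $f/\Delta_s$ is a nonincreasing function of $v$. Fourier inversion gives

$$
a_n^s=E\,\frac{e^{\mathbf jn\phi}}{se^{\mathbf j\phi}+1-s}=E\,\frac{s\cos\bigl((n-1)\phi\bigr)+(1-s)\cos n\phi}{\Delta_s}.
$$

With $S_s=E[\sin^2\phi/\Delta_s]\ge S$, it follows that

$$
a_0^s-a_2^s=2(1-s)S_s,\qquad a_1^s-a_{-1}^s=2sS_s,
$$

$$
a_0^s=1+s(1-2s)\,E[v/\Delta_s],\qquad a_1^s=1+(1-s)(2s-1)\,E[v/\Delta_s].
$$

The two coefficients in the last line are at most $\frac18$.

The measure $v\,d\phi/2\pi$ is a probability measure under which $2-v$ has mean $\frac12$. Both $2-v$ and $f/\Delta_s$ are nonincreasing in $v$, and $\sin^2\phi=v(2-v)$. Chebyshev's integral inequality therefore gives $S_s\ge\frac12E[v/\Delta_s]$. Consequently both $a_0^s$ and $a_1^s$ are at most $1+S_s/4$.

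Put $\bar S=\sum\lambda_sS_s/\sum\lambda_s\ge S$. Then (20) gives

$$
q\ \ge\ \frac{\sum_s\lambda_sS_s}{\max(a_0,a_1)}\ \ge\ \frac{\bar S}{1+\bar S/4},\qquad\text{so}\qquad\frac1q\le\frac1S+\frac14. \tag{22}
$$

*Step 5: Comparison of $S$ with $D$.* Let $f_\kappa$ be the density proportional to $e^{\kappa\cos\phi}$, with expectation $E_\kappa$. The function $m(\kappa)=E_\kappa\cos\phi$ increases from $0$ to $1$, so we can choose $\kappa>0$ with $m(\kappa)=C$.

By the product formula for $f$, the function $\log(f/f_\kappa)$ is concave in $v\in[0,2]$. It is therefore nonnegative exactly on a nonempty interval $[v_1,v_2]$, and

$$
(v-v_1)(v-v_2)(f-f_\kappa)\le0 .
$$

The two densities have the same mass and the same mean of $v$. Integrating gives $Ev^2\le E_\kappa v^2$, and hence

$$
S\ \ge\ E_\kappa\sin^2\phi=\frac{m(\kappa)}{\kappa}, \tag{23}
$$

where the equality is an integration by parts. We now show that

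$$
\kappa<\chi\bigl(m(\kappa)\bigr)\quad\text{for all }\kappa>0,\qquad\text{where}\quad\chi(m)=\frac{m(4-3m)}{2(1-m)}. \tag{24}
$$

Near zero, $m=\kappa/2+O(\kappa^3)$, so $\chi(m)=\kappa+\kappa^2/8+O(\kappa^3)$ and (24) holds. Suppose that equality occurs for a first time at some $\kappa>0$. The derivative of $\chi(m(\kappa))$ is then at most $1$ at that point.

However, $m'=\operatorname{Var}_\kappa(\cos\phi)=1-m/\kappa-m^2$. At a point of equality,

$$
m'=\frac{(1-m)^2(2+3m)}{4-3m},\qquad\chi'(m)=\frac{4-6m+3m^2}{2(1-m)^2},
$$

and therefore

$$
\chi'(m)\,m'=1+\frac{3m(2-4m+3m^2)}{8-6m}>1 .
$$

This contradiction proves (24).

Combining (23) and (24) gives

$$
\frac1S\le\frac{4-3C}{2(1-C)}=\frac1D+\frac32 .
$$

Together with (22), this is (L2). Letting $K\to\infty$ completes the proof. ∎

### Proof of (L3)

This is the argument of [12] with an electrical test function, and $E$ again refers to (3). Let $u=TL_B^\dagger(e_i-e_k)$, so that

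$$
u_i-u_k=\rho=\sum_{a\sim b}J_{ab}(u_a-u_b)^2 .
$$

Write $\partial_u=\sum_au_a\,\partial/\partial\theta_a$. Integration by parts gives

$$
\rho\,C=E[\sin\phi\;\partial_uU],\qquad E(\partial_uU)^2=E\,\partial_u^2U=\sum_{a\sim b}J_{ab}(u_a-u_b)^2C_{ab}\le\rho .
$$

By the Cauchy–Schwarz inequality, $\rho^2C^2\le\rho S\le\rho(1-C^2)$. Thus $C\le(1+\rho)^{-1/2}$, and

$$
D\ \ge\ \frac{2\rho}{1+\rho+\sqrt{1+\rho}}\ \ge\ \frac{\rho}{1+\frac34\rho}.\qquad∎
$$
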